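\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathbb H}

\title[Curves relative to chains of spheres]{A closed formula for curves in blowups of $\mathbb CP^2$ relative to chains of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
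\begin{abstract}
Parker gave a recursion for the Gromov--Witten invariants of a blown-up plane relative to a chain of spheres, and left open the problem of a closed form. We solve this recursion for every genus and all contact data, including contact at the nodes of the chain. We then extend the formula to any number of chains and ordinary blowups. In particular, we obtain virtual counts of curves with any number of assigned cusps.
\end{abstract}
\maketitle

In \cite{P}, Parker recursively computes a potential $F$ of Gromov--Witten invariants relative to a normal crossing chain of spheres. Its terms are indexed by collections $\Gamma$ of integral vectors $(a,b)$. The terms in which every $a$ is $1$ give the absolute invariants of all blowups of the plane, extending \cite{GP,CH,V,SS,B}. Here we find all of $F$ in closed form, and we allow any number of chains. Geometrically, this replaces ordinary multiple points by arbitrarily many singular points with branches $y^a=cx^m$.

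Apart from \cite{P}, the closest earlier results are the following. Cooper and Pandharipande \cite{CP} give an operator formula for curves relative to smooth fibers of a ruling, which covers up to three blowups of the plane. McDuff and Siegel \cite{McS} and Mikhalkin and Siegel \cite{MiS} compute genus zero counts with tangency and cusp constraints. Maulik and Ranganathan \cite{MR} reconstruct logarithmic invariants from absolute ones in great generality, by an inductive procedure. A refinement of Parker's recursion by Hodge classes is announced in \cite{AB}.

Section \ref{background} lists what we use from \cite{P}. Section \ref{formula} attaches an explicit rational function $P_\Gamma(z_1,\dots,z_d)$ to contact data $\Gamma$, and states our results, Theorems \ref{one} and \ref{many}. They evaluate the invariant with contact data $\Gamma_1,\dots,\Gamma_k$ as a limit of the sum
\[\sum_{dW(z)=0}\frac{P_{\Gamma_1}(z)\cdots P_{\Gamma_k}(z)}{\Hess W(z)},\qquad W=\sum_iV(z_i)+\sum_{i<j}\frac{z_iz_j}{(z_i-z_j)^2}\ .\]
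Section \ref{translate} identifies the tropical relations behind the recursion with combinations of the derivatives of $W$. Section \ref{solve} solves these relations, and Section \ref{several} passes from one chain to several.

Some ingredients have known models. The functions $P_\Gamma$ are classical analogues of shuffle algebra elements \cite{N}, and Bethe equations are obtained from a quotient of a shuffle algebra in \cite{FJMM}. Sums over trees like ours occur for quiver moduli in \cite{RSW}. The vector fields of Section \ref{translate} are dressing transformations \cite{STS}. The function $W$ is a Calogero--Moser potential, and Lemma \ref{support} uses its relation to the KdV equation \cite{AMM}.

All our counts are virtual. We do not prove that they are enumerative. Nor do we treat divisors in which one component meets three others, so branches with several Puiseux pairs are not covered.

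\section{Background}\label{background}

\subsection{Relative invariants}
For a projective surface $X$ with a simple normal crossing divisor $N$, we use the Gromov--Witten invariants of the explosion of $(X,N)$, as in \cite[Section 1]{P}. Ends of curves are labeled. The invariants are unchanged by blowing up nodes of $N$, and are constant in log smooth families. Connected curves of genus $g$ and class $\beta$ with $\ell$ ends have complex virtual dimension
\[g-1+\ell-(K_X+N)\cdot\beta\ ,\]
and are called rigid if this is zero.

\subsection{Tropical curves}\label{tropical}
Each invariant is a sum over rigid tropical curves $\gamma$, or over rigidly constrained ones if an end is constrained. If the edges of $\gamma$ can be oriented by \cite[Algorithm 1.9]{P}, then $\gamma$ contributes $1/|\Aut\gamma|$ times a product over its vertices of local counts with incoming edges constrained \cite[Theorem 1.10]{P}. The contribution vanishes if $\sum_vd_v$ exceeds the number of internal edges and constrained ends, where $d_v$ is the least complex dimension of a nonzero virtual class at $v$ \cite[Lemma 1.12]{P}.

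Our tropical curves lie in planar regions joined at a point $0$. At $0$ we only use $d_v\geq0$. Elsewhere we need the following facts, in which $(a,b)\wedge(a',b')=ab'-ba'$.
\begin{description}
\item[Interior vertices] These are balanced, and $d_v\geq\val(v)-1$. With one outgoing edge, and incoming edges $\alpha,\beta_1,\dots,\beta_n$ where the $\beta_i$ are parallel, the local count is $\prod|\alpha\wedge\beta_i|$ \cite[Lemmas 3.1, 3.2]{P}.
\item[Boundary vertices] Let $\nu$ be the primitive vector of the adjacent toric divisor outside $N$. In a rigid curve, the derivatives leaving $v$ sum to $-m\nu$ with $m\geq1$, and $d_v\geq\val(v)-1+m$. A univalent vertex with $m=1$ has local count $1$ \cite[Lemmas 3.3, 3.4]{P}.
\item[Type E vertices] These lie at a lower corner modeled on the one-point blowup of $\mathbb CP^2$ relative to two lines. The derivatives leaving $v$ have vertical sum, and $d_v\geq\val(v)-1$. Suppose that a path of edges with derivatives $(1,*)$ either passes through the corner, or is joined by vertical edges to univalent vertices there. The configurations raising its slope by $j$ count curves meeting the exceptional sphere $j$ times. Their total weight is $1$ for $j=0,1$, and $0$ for $j\geq2$ \cite[Lemma 4.8 and the proof of Proposition 4.12]{P}.
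\end{description}

Delete the vertices of $\gamma$ at $0$. Let a remaining component $c$ have first Betti number $g_c$, and let it have $o_c$ unconstrained ends and $b_c$ boundary vertices. Adding the bounds on $d_v$ shows that $\gamma$ contributes only if
\begin{equation}\label{excess}\sum_c(g_c-1+o_c+b_c)\leq0\ .\end{equation}

\subsection{The recursion}
Put $\HH=\{(a,b)\in\mathbb Z^2:a>0\}$. Let $\cO=\bigoplus\cO_d$ be the polynomial ring over $\mathbb C$ on symbols $P_v$, $v\in\HH$, with $\deg P_{(a,b)}=a$. We write its product as $*$. Contact data is a finite multiset $\Gamma$ in $\HH$, and $P_\Gamma$ is the corresponding monomial.

Let $u\in\HH$, and let $v$ be in $\HH$ or be a nonzero vertical integral vector. Set $C_{u,v}=0$ if $u\wedge v=0$, and otherwise
\[C_{u,v}=\sum_{Y}\frac{P_Y}{|\Aut Y|}\prod_i\bigl|y_i\wedge(u-y_1-\dots-y_{i-1})\bigr|\ .\]
Here $Y$ runs over multisets of integral vectors
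\begin{equation}\label{triangle}y_i=\lambda_iu+\nu_iv,\qquad\lambda_i,\nu_i>0,\qquad\sum\lambda_i=\sum\nu_i=1,\end{equation}
listed in the order of their rays from $u$ to $v$. Thus $C_{u,v}$ counts broken lines that arrive with derivative $-u$, absorb edges $y_i$ coming from $0$, and leave with derivative $v$.\footnote{We order the $y_i$ as the broken line meets them, following the construction in the proof of \cite[Lemma 2.7]{P}. The weights displayed in \cite[Section 2.2]{P} should be read with this order.} Its only linear term is $|u\wedge v|P_{u+v}$. Define derivations $\delta_u^\pm$ of $\cO$ by
\[\delta_u^\pm P_v=C_{u,v}\ \text{ if }\pm u\wedge v>0,\qquad\delta_u^\pm P_v=0\ \text{ otherwise.}\]

Parker's surface has rays $(-1,0)$, $(0,-1)$ and $(1,1),(1,0),\dots,(1,1-n)$. The last $n+1$ rays give the divisor. For $\Gamma$ consisting of vectors with $b\leq a$, and $n$ large, $n_\Gamma$ counts connected rigid curves, and $F=\sum n_\Gamma\Gamma/|\Aut\Gamma|$. Let $n^\bullet(P_\Gamma)$ be the sum of $\prod n_{\Gamma'}$ over partitions of the labeled set $\Gamma$ into blocks $\Gamma'$, and extend linearly. These disconnected counts give $F$ on taking a logarithm.

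For $u=(a,b)$ with $b<0$, the recursion \cite[Proposition 3.7]{P} gives
\begin{equation}\label{recursion}n^\bullet\bigl(C_{u,(0,-1)}*f+\delta_u^-f-\delta_u^+f\bigr)=0\end{equation}
for every polynomial $f$ in the $P_v$ of slope at most $1$. The term absorbed in direction $(-1,0)$ is absent, because vectors of slope greater than $b/a$ cannot sum to $(a-1,b)$. Rigid curves satisfy $g-1+\sum_\Gamma(a+b+1)=0$, and $n_{\{(1,-1)\}}=1$ \cite[Lemma 3.6, Example 2.10]{P}. So, if every vector of $\Gamma$ has $b\geq-1$,
\begin{equation}\label{initial}n^\bullet(P_\Gamma)=\begin{cases}1&\text{if every vector of $\Gamma$ is $(1,-1)$,}\\0&\text{otherwise.}\end{cases}\end{equation}

\section{The relative invariants in closed form}\label{formula}

\subsection{The function attached to contact data}
Write $\theta_i=z_i\partial/\partial z_i$, and write $\kappa(S)=\sum_{i\in S}\kappa_i$ for a vector $\kappa$. Given $(a,b)\in\HH$, choose $\kappa\in\mathbb R^a$ with sum $b$ so that
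\[\kappa(S)\notin\mathbb Z\quad\text{and}\quad\bigl|\kappa(S)-|S|b/a\bigr|<1/a\]
for all proper nonempty subsets $S$. For an edge $i<j$ of a tree $T$ on $\{1,\dots,a\}$, let $S_{ij}$ be the component containing $i$ when that edge is removed. There is a unique $m^T\in\mathbb Z^a$ with sum $b$ such that $m^T(S_{ij})=\lceil\kappa(S_{ij})\rceil$ for all edges.

\begin{defn}\label{Pdef} Summing over all trees on $\{1,\dots,a\}$, set
\[P_{(a,b)}(z_1,\dots,z_a)=\sum_T\prod_{ij\in T}(\theta_i-\theta_j)\ \frac{z^{m^T}}{\prod_{ij\in T}(1-z_i/z_j)}\ .\]
Extend this to $\cO$ by the rule $(f*g)(z)=\sum f(z_I)g(z_J)$, where the sum is over decompositions $I\sqcup J$ of the variables with $|I|=\deg f$.
\end{defn}

By Lemma \ref{pbw} below, this does not depend on $\kappa$, and it embeds $\cO_d$ in the symmetric rational functions of $d$ variables. Juxtaposition will mean the pointwise product of such functions. With $\wp_{ij}=z_iz_j/(z_i-z_j)^2$,
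\[P_{(1,b)}=z_1^b,\qquad P_{(2,2c)}=2(z_1z_2)^c\wp_{12},\qquad P_{(2,2c+1)}=(z_1+z_2)(z_1z_2)^c\wp_{12}\ .\]
The degree $d$ monomials in the $P_{(1,b)}$ span the ring $\Lambda_d$ of symmetric Laurent polynomials. Let $p_w=\sum z_i^w$, and let $\sigma_j$ be the $j$th elementary symmetric function of $z_1^{-1},\dots,z_d^{-1}$.

\subsection{One chain}
Define
\[V(z)=t_{-1}z^{-1}+t_1z+\dots+t_sz^s,\qquad W=\sum_{i=1}^dV(z_i)+\hbar\sum_{i<j}\wp_{ij},\]
and $\Hess W=\det(\theta_i\theta_jW)$. A critical point means an unordered set of $d$ distinct points of $\mathbb C^*$ at which $dW=0$. In this section, $\hbar=t_{-1}=1$, $s\geq4d$, and $t_1,\dots,t_s$ are general. We shall see that the critical points are then nondegenerate and finite in number.

\begin{thm}\label{one} Let $\Gamma$ be any contact data of degree $d$ for Parker's surface. Then
\[\sum_{dW(z)=0}\frac{P_\Gamma(z)}{\Hess W(z)}\]
is a polynomial in $t_1,\dots,t_s$, and its constant term is $n^\bullet(P_\Gamma)$.
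\end{thm}

\subsection{Any number of chains}
Give $\mathbb CP^1\times\mathbb CP^1$ coordinates $(x,y)$, and choose $k\geq1$ fibers $x=x_i$. In each, make any sequence of blowups that are toric in the coordinates $(x-x_i,y)$. Then blow up $r\geq0$ general points. Call the result $X$, and let $N$ be the reduced preimage of the $k$ fibers. So $N$ consists of $k$ chains, and $X$ is a blowup of $\mathbb CP^2$ as soon as one blowup has been made.

A vector $(a,b)$ at the $i$th chain describes a branch on which $x-x_i$ and $y$ vanish to orders $a$ and $b$. Choose contact data $\Gamma_i$ of degree $d\geq1$ in the cone spanned by the rays of the $i$th chain, and multiplicities $j_1,\dots,j_r$ at the general points. Let $D_+$ and $D_-$ be the strict transforms of $y=0$ and $y=\infty$. The class $\beta$ is now determined by $e=\beta\cdot D_+$. Since $\beta\cdot D_-=e+\sum b$, a rigid curve with $\ell$ ends has genus
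\begin{equation}\label{genus}g=1-\ell+(k-2)d-2e-\sum b+\sum j_\alpha\ .\end{equation}
Count possibly disconnected rigid curves, each of whose components has an end, with weight $Q^e$. This gives a Laurent polynomial $Z(P_{\Gamma_1},\dots,P_{\Gamma_k};j_1,\dots,j_r)$ in $Q$. Connected counts again follow on taking a logarithm.

\begin{thm}\label{many} For every $Q\neq0$,
\[Z(P_{\Gamma_1},\dots,P_{\Gamma_k};j_1,\dots,j_r)=\lim_{V\to z^{-1}+Qz}\ {\sum_{dW(z)=0}}^{\!\!\prime}\ \frac{P_{\Gamma_1}\cdots P_{\Gamma_k}\,\sigma_{j_1}\cdots\sigma_{j_r}}{\Hess W}\ ,\]
where the sum is over the critical points that stay bounded in the limit.
\end{thm}

\begin{example}
Let $d=2$, $V=z^{-1}+Qz$ with $Q$ general, and $\sigma=\sigma_1$. There are four critical points with $z_1z_2=1/Q$ and $(\sigma^2-4Q)^2=Q\sigma$, and one with $z_1z_2=-1/Q$ and $\sigma=0$. At each, $1/\Hess W$ is the residue of
\[\frac{(\sigma^2-4Q)\,d\sigma}{\sigma\bigl((\sigma^2-4Q)^2-Q\sigma\bigr)}\ .\]
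By Lemmas \ref{basis} and \ref{limit}, the limit factors through a five-dimensional quotient of $\Lambda_2$, so it is the sum over these five points. For instance $Z(P_{(2,-2)})=-\frac18-\frac18$, the double cover contribution $-\frac14$ found in \cite{P}.

The vector $(2,-3)$ is a cusp with assigned position and tangent. Summing $P_{(2,-3)}\sigma^r/\Hess W$ and expanding at $\sigma=\infty$ gives
\[4^{e-g-2}\binom{e+g-1}{2g+1}\]
curves of bidegree $(2,e)$ and genus $g$ with such a cusp, through $r=2e+g-1$ points. Finally, $Z(P_{(2,0)},P_{(2,0)},P_{(2,0)},P_{(2,0)})=1$. This is the expected value $\frac12\chi(\mathbb CP^1)$ for genus one double covers of horizontal lines.
\end{example}

\section{How the recursion becomes the equation for a critical point}\label{translate}

Let $\mathfrak g$ be the Lie algebra with basis $e_v$, $v\in\mathbb Z^2$, and bracket $[e_v,e_w]=(w\wedge v)e_{v+w}$. The form $(e_v,e_w)=\delta_{v+w,0}$ is invariant. The subalgebra $\mathfrak n$ spanned by the $e_v$ with $v\in\HH$ is generated by the $e_{(1,b)}$. With nilpotent coefficients, each element of $\exp\mathfrak n$ is uniquely a product
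\[g=\prod_v\exp(P_v(g)e_v)\]
with slopes increasing from left to right. So $\cO$ is a ring of functions on this group. Take commuting variables $\epsilon_k$ of square zero, and put
\begin{equation}\label{g}E_k=\sum_bz_k^be_{(1,b)},\qquad g_k=1+\epsilon_kE_k,\qquad g=g_1\cdots g_d\ .\end{equation}

\begin{lemma}\label{pbw} For $f\in\cO_d$, the coefficient of $\epsilon_1\cdots\epsilon_d$ in $f(g)$ is the expansion of $f(z)$ in $|z_1|<\dots<|z_d|$. The function $f(z)$ is symmetric and independent of $\kappa$, and it determines $f$.
\end{lemma}

\pf Both sides obey the same product rule, so let $f=P_{(a,b)}$. Fix $m\in\mathbb Z^a$ with sum $b$. Put $v_I=(|I|,m(I))$ and $\zeta=m-\kappa$. We claim that, for an ordered partition $I_1,\dots,I_n$ of $\{1,\dots,a\}$, the coefficient of $e_{(a,b)}$ in the slope-ordered expansion of $e_{v_{I_1}}\cdots e_{v_{I_n}}$ is
\begin{equation}\label{trees}\sum_T\prod_{ij\in T,\ i<j}v_{I_j}\wedge v_{I_i}\ .\end{equation}
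The sum is over trees on the blocks with $\zeta(S_{ij})>0$ for every edge, where $S_{ij}$ is the union of the blocks on the side of $I_i$.

Swapping two adjacent blocks only affects trees containing the edge between them. Exactly one side of that edge has $\zeta>0$. Contracting it shows that (\ref{trees}) obeys the commutation relation of $\mathfrak n$. It therefore suffices to check that (\ref{trees}) vanishes for slope-ordered words with $n\geq2$. If all slopes agree, every wedge is zero. Otherwise $m(I_1)\leq(|I_1|b-1)/a$, so $\zeta(I_1)<0$. But $\zeta(I_1)$ is the sum of $\zeta(S_{1j})$ over the edges at $I_1$, so there are no trees.

Now let the blocks be singletons. The vectors $m$ allowed for $T$ are the exponents of $z^{m^T}\prod(z_i/z_j)^{n_{ij}}$ with $n_{ij}\geq0$, and the weight is $\prod(m_i-m_j)$. Their sum is Definition \ref{Pdef}, which is therefore independent of $\kappa$. Reversing the orientation of an edge leaves its rational function unchanged. So permuting the variables only permutes $\kappa$, which gives symmetry. Injectivity holds because the $e_{(1,b)}$ generate $\mathfrak n$. \stop

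Define
\[\{f,h\}=\sum_{I\sqcup J}\ \sum_{i\in I,\,j\in J}(\theta_i\wp_{ij})f(z_I)h(z_J)\ .\]

\begin{prop}\label{bracket} For $u\in\HH$, $w\neq0$ and $f\in\cO$,
\[C_{u,(0,w)}=|w|\,p_wP_u\qquad\text{and}\qquad\delta_u^+f-\delta_u^-f=\{P_u,f\}\ .\]
\end{prop}

\pf Factor $g=g_<g_\geq$ at the slope of $u$, and put
\[\xi=g_<e_{-u}g_<^{-1},\qquad\eta=g_\geq^{-1}e_{-u}g_\geq\ .\]
For $w>0$, expansion of these conjugates shows that $e_{(0,-w)}$ has coefficient $C_{u,(0,-w)}$ in $\xi$, and that $e_{(0,w)}$ has coefficient $C_{u,(0,w)}$ in $\eta$. Also $e_{(0,w)}$ does not occur in $\xi$, and $e_{(0,-w)}$ does not occur in $\eta$.

Let a subscript $+$ denote the component in $\mathfrak n$. Commute $e_{-u}$ leftwards through $g_<$, stopping each resulting term when it lies in $\mathfrak n$ and stands at its own slope. The stopped terms are the broken lines defining $\delta_u^-$, and the others contribute $(\xi-\xi_+)g_<$. Hence $\delta^-_u$ is the vector field $\xi_+g$. In the same way $\delta^+_u$ is $g\eta_+$.

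For $\alpha\in\mathfrak n$, the derivative of $P_u$ along $g_<\alpha g_\geq$ is $(e_{-u},\alpha)$, since components of other slopes can be absorbed on the left or right. Take $g$ as in (\ref{g}). Put $\xi^d=\eta$ and $\xi^{k-1}=\xi^k+\epsilon_k[E_k,\xi^k]$, so that $\xi^0=\xi$. With $\partial_k=\epsilon_k\partial/\partial\epsilon_k$, we get $\partial_kP_u(g)=\epsilon_k(\xi^k,E_k)$.

Let $c^k_w$ be the coefficient of $e_{(0,w)}$ in $\xi^k$. From $[E_k,e_{(0,w)}]=-wz_k^{-w}E_k$ and invariance of the form,
\[c_w^{k-1}-c_w^k=-wz_k^w\,\partial_kP_u(g)\ .\]
For $w>0$ we have $c^0_w=c^d_{-w}=0$, so
\[c_w^k=w\sum_{l\leq k}z_l^w\,\partial_lP_u(g),\qquad c^k_{-w}=w\sum_{l>k}z_l^{-w}\,\partial_lP_u(g)\ .\]
The values $c^d_w$ and $c^0_{-w}$ give the first formula. For the second, write
\[\xi_+g-g\eta_+=\sum_kg_1\cdots g_{k-1}\bigl(\xi_+^{k-1}g_k-g_k\xi^k_+\bigr)g_{k+1}\cdots g_d\ .\]
The middle factor is
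\[\epsilon_k\sum_wc_w^k[E_k,e_{(0,w)}]=-\epsilon_kE_k\sum_{l\neq k}(\theta_l\wp_{lk})\,\partial_lP_u(g),\]
because $\wp_{ij}=\sum_{w>0}w(z_i/z_j)^w$ for $i<j$. So the derivative of $f$ along this vector field is $-\sum_{l\neq k}(\theta_l\wp_{lk})\,\partial_lP_u(g)\,\partial_kf(g)$, as required. \stop

It follows that $\cO$ is closed under the bracket, and that $\cO_d$ is a $\Lambda_d$--module. Define
\begin{equation}\label{rho}\rho(f)h=\sum_{I\sqcup J}\Bigl(\sum_{i\in I}\theta_iW\Bigr)f(z_I)h(z_J)\ .\end{equation}
Since $\theta_i\wp_{ij}=-\theta_j\wp_{ij}$, Proposition \ref{bracket} gives
\begin{equation}\label{rhoC}\rho(P_u)f=-t_{-1}C_{u,(0,-1)}*f+\sum_{w=1}^st_wC_{u,(0,w)}*f+\hbar(\delta_u^+-\delta^-_u)f\ .\end{equation}
For $V=z^{-1}$ and $\hbar=1$, this is the expression in (\ref{recursion}), up to sign. Expanding (\ref{rho}) over three subsets also gives
\begin{equation}\label{identities}\begin{gathered}\rho(f*f')h=\rho(f)(f'*h)+\rho(f')(f*h),\qquad[\rho(f),\rho(f')]=\hbar\,\rho(\{f,f'\}),\\ p_w\,\rho(f)h=\rho(p_wf)h+\rho(f)(p_wh)\ .\end{gathered}\end{equation}

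\section{Solving the relations}\label{solve}

Let $s\geq1$, let $\cB=\mathbb C[\hbar,t_{-1},t_1,\dots,t_s]$, and extend scalars to $\cB$. Let $\cJ$ be the span of the relations $\rho(P_u)f$, and put $\cK=\cO/\cJ$. By (\ref{identities}), $\cJ$ contains every $\rho(f)h$, and $\cK_d$ is a $\Lambda_d$--module.

\subsection{A basis}
Call a monomial \emph{reduced} if each of its factors has $-1\leq b<s$. Give $(a,b)$ the norm $\max(-b,b/s)$, and give a monomial the sum of the norms of its factors. Compare monomials first by norm, then by the sum of the positive $b$'s, and then by declaring fewer factors to be higher. This comparison respects products. In each degree there are finitely many monomials of bounded norm.

By (\ref{triangle}), terms of $C_{u,v}$ have norm at most $\|u\|+\|v\|$. The inequality is strict if the second coordinates of $u$ and $v$ have opposite signs. So, for $u=(a,b)$ and a monomial $f$, the unique highest term of $\rho(P_u)f$ is
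\begin{equation}\label{lead}-a\,t_{-1}P_{(a,b-1)}*f\quad\text{if }b<0,\qquad as\,t_sP_{(a,b+s)}*f\quad\text{if }b\geq0\ .\end{equation}

\begin{lemma}\label{basis} With $t_{-1}$ and $t_s$ inverted, the reduced monomials are a basis of $\cK$.
\end{lemma}

\pf By (\ref{lead}), the highest monomials of relations are exactly the monomials that are not reduced. It suffices to show that two relations with the same highest monomial are proportional modulo relations with lower highest monomials. Up to units and such lower relations, they are $\rho(P_u)\rho(P_v)f$ and $\rho(P_v)\rho(P_u)f$, whose highest monomial has norm $\|u\|+\|v\|+\|f\|+2$. By (\ref{identities}), their difference is a combination of relations of norm at most $\|u\|+\|v\|+\|f\|+1$. \stop

Define a linear functional $\mu$ on $\cK$ by giving $P_{(1,-1)}^{*d}$ the value $t_{-1}^{-d}$, and every other reduced monomial the value $0$. On $\cO_d$ it is homogeneous of degree $-d$ in $(\hbar,t)$. Let $\cO^-$ be generated by the $P_{(a,b)}$ with $b<s$, and $\cO^+$ by those with $b\geq0$.

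\begin{lemma}\label{sides} The image of $\cO^-_d$ in $\cK[t_{-1}^{-1}]$ spans a finite $\cB[t_{-1}^{-1}]$--module, on which $\mu$ takes values in $\cB[t_{-1}^{-1}]$. The same holds for $\cO^+_d$, with $t_s$ in place of $t_{-1}$.
\end{lemma}

\pf By (\ref{triangle}), the operators $\rho(P_{(a,b)})$ with $b<0$ preserve $\cO^-$. They rewrite it in reduced monomials, dividing only by $t_{-1}$.

Those with $b>0$ preserve $\cO^+$. Dividing only by $t_s$, they rewrite it in monomials whose factors have $0\leq b\leq s$. In degree $d$, all of these except $P_{(1,s)}^{*d}$ have norm less than $d$. Rewriting never raises the norm, so $\mu$ vanishes on every monomial of norm less than $d$. Modulo such monomials, $\rho(P_{(1,0)})$ replaces each factor $st_sP_{(1,s)}$ by $t_{-1}P_{(1,-1)}$. Therefore $\mu(P_{(1,s)}^{*d})=(st_s)^{-d}$. \stop

\subsection{Removing the poles}

\begin{lemma}\label{cyclic} With $\hbar$ inverted, $\Lambda_d$ spans $\cK_d$.
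\end{lemma}

\pf Consider a monomial $P_{(a,b)}*P_{(1,b_1)}*\dots*P_{(1,b_l)}*h$, where $a\geq2$ and all factors of $h$ have degree at least $2$. By descending induction, we may ignore monomials with more factors, and monomials with equally many factors but more of degree $1$. Put $B=b+\sum b_i$, and
\[\phi(c_1,\dots,c_l)=P_{(a,B-\sum c_i)}*P_{(1,c_1)}*\dots*P_{(1,c_l)}*h\ .\]
Given integers $c_0,\dots,c_l$ with sum $c$, apply $\rho(P_{(a-1,B-c)})$ to $P_{(1,c_0)}*\dots*P_{(1,c_l)}*h$. Only linear terms of brackets survive, and they give
\[\sum_i\bigl((a-1)c_i+c-B\bigr)\,\phi(c_0,\dots,\widehat{c_i},\dots,c_l)\equiv0\ .\]
Take $j\leq l$ of the $c_i$ from the list $b_1,\dots,b_l$, and let the others equal one large integer. The terms omitting that integer coincide and have nonzero coefficient. The remaining terms involve only $j-1$ of the $b_i$. Induction on $j$ gives $\phi(b_1,\dots,b_l)\equiv0$. \stop

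\begin{lemma}\label{support} If $s\geq4d$ and $(\hbar,t)$ is general, then $W$ has finitely many critical points, all nondegenerate, and evaluation identifies $\cK_d$ with the functions on them.
\end{lemma}

\pf By Lemmas \ref{basis} and \ref{cyclic}, $\cK_d$ is a finite-dimensional quotient ring of $\Lambda_d$. Consider a point of its spectrum, with distinct coordinates $c$ occurring with multiplicities $n_c$. Let
\[U(z)=V(z)+\hbar\sum_i\frac{zz_i}{(z-z_i)^2}\ ,\]
and expand it at $c$, in the variable $\tau=\log(z/c)$, as $\hbar n_c\tau^{-2}+\sum_{m\geq0}U_{c,m}\tau^m$.

The Laurent polynomial
\[\sum_{|I|=n_c}\Bigl(\sum_{i\in I}\theta_iW\Bigr)\prod_{i\in I,\,j\notin I}(z_i-z_j)^3\prod_{i\in I,\,c'\neq c}(z_i-c')\]
lies in $\cJ$. At our point only the term $I=\{i:z_i=c\}$ survives, and it gives $U_{c,1}=0$.

Next let $H$ be the sum of the residues in $\mathbb C^*$ of $(4U^3+\hbar(zU')^2)\,dz/z$. Computing at $0$ and $\infty$ shows that $H\in\Lambda_d$. Computing directly gives
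\[H=\sum_c\bigl(24\hbar n_cU_{c,0}U_{c,1}+12\hbar^2n_c(n_c-1)U_{c,3}\bigr)\ .\]
For distinct $z_i$ this reads $H=24\hbar\,\rho\bigl(V-\frac\hbar{12}\bigr)1+12\hbar^2\rho(P_{(2,0)})1$, where $1$ is the constant function of the remaining variables. So $H\in\cJ$, and our point satisfies $\sum n_c(n_c-1)U_{c,3}=0$.

Suppose that there are $q$ distinct coordinates and that some $n_c\geq2$. For fixed coordinates we have found $q+1$ affine conditions on $V$. They are independent by Hermite interpolation, as $s\geq4d$. A general $V$ therefore admits no such point.

So the discriminant is invertible on $\cK_d$. After inverting it, the relations $\sum_iz_i^b\theta_iW$ generate the ideal of the critical scheme, and this ideal contains $\cJ$. The critical scheme is reduced by generic smoothness, since the equations $\theta_iW=0$ can be solved for $t_1,\dots,t_d$. \stop

\subsection{The weights}

\begin{prop}\label{weights} If $s\geq4d$ and $(\hbar,t)$ is general, then for all $f\in\cO_d$,
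\[\mu(f)=\sum_{dW(z)=0}\frac{f(z)}{\Hess W(z)}\ .\]
\end{prop}

\pf Let $\cP$ be the variety of triples $(z,\hbar,t)$ with $z$ a critical point. Solving for $t_1,\dots,t_d$ makes $\cP$ a vector bundle over the space of unordered configurations $z$. In particular it is smooth and irreducible. The Jacobian of $\cP\to\Spec\cB$ is $\Hess W$, up to a unit. By Lemma \ref{support}, there is a rational function $\omega$ on $\cP$ such that $\mu(f)$ is the trace of $\omega f$. We must show that $\omega\Hess W=1$.

Let $\cS$ be the $\cB[t_{-1}^{-1}]$--algebra of functions generated by $\sigma_1,\dots,\sigma_d$. Polynomials in the $\sigma_j$ lie in $\cO_d^-$. So, by Lemma \ref{sides}, $\cS$ is finite over $\cB[t_{-1}^{-1}]$, and all traces of $\omega\cS$ lie in $\cB[t_{-1}^{-1}]$. Thus $\omega$ lies in the inverse different of $\cS$. On the smooth open subset $\cP\cap\{t_{-1}\neq0\}$ of $\Spec\cS$, the inverse different is generated by the reciprocal of the Jacobian. Hence $\omega\Hess W$ is regular where $t_{-1}\neq0$.

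Using $\cO_d^+$ instead, it is regular where $t_s\neq0$. The remaining locus has codimension $2$, so it is regular on $\cP$. It is homogeneous of degree $0$ on the fibers of our vector bundle, and so depends only on $z$.

We evaluate it at $\hbar=0$. There $\cJ$ is an ideal for $*$, and $\mu$ is multiplicative. Choose $V$ with $t_{-1}t_s\neq0$ and with simple critical points, among them a given general set $z_1,\dots,z_d$. Then
\[\mu(P_{(1,b)})=\sum_{V'(c)=0}\frac{c^b}{c^2V''(c)}\ .\]
Indeed both sides kill multiples of $V'$, and they agree for $-1\leq b<s$ by the residue theorem. So $\mu$ on $\Lambda_d$ is $1/d!$ times the product measure. Its mass at $\{z_1,\dots,z_d\}$ is $1/\Hess W$. \stop

\noindent\emph{Proof of Theorem \ref{one}: } Each vector of $\Gamma$ has $b\leq a\leq d<s$, so $P_\Gamma\in\cO^-$. By Proposition \ref{weights} and Lemma \ref{sides}, the sum equals $\mu(P_\Gamma)$ and is a polynomial in $t_1,\dots,t_s$. Set these variables to zero. The resulting functional satisfies (\ref{recursion}) by (\ref{rhoC}), and (\ref{initial}) by definition. By (\ref{lead}), these two conditions determine $n^\bullet$ in degree $d$. \stop

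Write $\mu_Q$ and $\cJ_Q$ for $\mu$ and $\cJ$ in the case $s=1$, $\hbar=1$, $V=z^{-1}+Qz$.

\begin{lemma}\label{limit} For $f_1,\dots,f_k\in\cO_d$ there are $\tilde f_i\in\Lambda_d$, with $f_i-\tilde f_i\in\cJ_Q$, such that for all $h\in\Lambda_d$,
\[\lim_{V\to z^{-1}+Qz}\ {\sum}'\ \frac{f_1\cdots f_k\,h}{\Hess W}=\mu_Q(\tilde f_1\cdots\tilde f_k\,h)\ .\]
\end{lemma}

\pf By Lemma \ref{cyclic}, $f_i$ is congruent modulo $\cJ$ to a symmetric Laurent polynomial whose coefficients are polynomial in $t$. The two agree at all critical points. Let $\tilde f_i$ be the specialization of this Laurent polynomial at $z^{-1}+Qz$. It now suffices to treat a single function in $\Lambda_d$.

Near $z^{-1}+Qz$, the finite cover $\Spec\cS$ splits analytically into two parts. The critical points in one stay bounded, and on the other $\sigma_d\to0$. Accordingly $\mu=\mu'+\mu''$ on $\cS$, with both terms holomorphic in $t$. The term $\mu'$ extends to $\Lambda_d$, and it is our restricted sum.

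At the limit, $\mu''$ kills the ideal generated by some power $\sigma_d^n$. Also $\mu=\mu_Q$ there on polynomials in the $\sigma_j$, because both are computed by the relations with $b<0$. So $\mu'=\mu_Q$ on $\sigma_d^n\mathbb C[\sigma_1,\dots,\sigma_d]$. This space surjects onto each finite-dimensional quotient ring of $\Lambda_d$, and both functionals factor through one such quotient. Hence $\mu'=\mu_Q$. \stop

\section{From one chain to several}\label{several}

The tropical part of $(X,N)$ consists of $k$ cones joined at $0$. The toric divisors adjacent to each chain have vectors $(0,\pm1)$. To \emph{lengthen} a chain means to blow up its intersection with $D_+$ or $D_-$, and to add the exceptional sphere to $N$. The next lemma adapts \cite[Section 4]{P}.

\begin{lemma}\label{absorb} Lengthening a chain does not change $Z$. Moreover, if $f_i\in\Lambda_d$, then
\[Z(\dots,f_i,\dots;j_1,\dots,j_r)=Z(\dots,\sigma_{j_r}f_i,\dots;j_1,\dots,j_{r-1})\ .\]
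\end{lemma}

\pf Degenerate $X$ to the normal cone of the point where the $i$th chain meets $D_-$. The case of $D_+$ is symmetric. This family is log smooth. Its special fiber is the lengthened surface together with a $\mathbb CP^2$ relative to two lines. If the lowest ray of the chain was $(1,-n)$, the $i$th cone is replaced by its sum with the segment from $0$ to $(1,-n-1)$. Vertices at $0$ now use the lengthened surface.

Away from $0$, the derivatives leaving any vertex have vertical sum, while edges leaving $0$ have positive first coordinate. Since we count no components without ends, every component $c$ in (\ref{excess}) has $o_c\geq1$. A vertex at the new corner has $d_v\geq\val(v)$, so it counts as a boundary vertex. Then (\ref{excess}) forces $b_c=0$. Each $c$ can therefore be rescaled about $0$, so rigidity makes it a single ray. This proves the first statement.

For the second, also let the last blown-up point specialize to a general point of the $\mathbb CP^2$. The new corner becomes Type E. Again (\ref{excess}) gives $o_c=1$ and $g_c=b_c=0$. In the modified region every end has derivative $(1,*)$. So each $c$ there is a path of edges $(1,*)$ starting at $0$, possibly with vertical edges joining it to univalent vertices at the corner. By Section \ref{tropical}, the path has total weight $1$ if its slope rises by $0$ or $1$, and weight $0$ otherwise. Exactly $j_r$ paths must rise. Lowering $b$ by $1$ in each set of $j_r$ ends is multiplication by $\sigma_{j_r}$. \stop

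We may therefore take the chains as long as we like, and regard $Z$ as a multilinear function on $\cO_d$.

\begin{lemma}\label{relation} $Z$ vanishes if one of its arguments lies in $\cJ_Q$.
\end{lemma}

\pf Add one constrained end with derivative $u$ to the contact data $f$ at the $i$th chain, and constrain it off the ray through $u$. In a rigidly constrained tropical curve, each component $c$ without this end is a ray, by rescaling. In the remaining component, balancing continues the constrained edge through nonradial edges, until it reaches an unconstrained end or the boundary. By (\ref{excess}), this component is a tree with exactly one such exit. As in \cite[Lemmas 2.7, 2.9]{P}, it is a broken line absorbing radial edges. These edges satisfy (\ref{triangle}), so they lie inside the cone when the chain is long.

Now multiply the local counts of Section \ref{tropical}. With the constraint below the ray, the invariant is $Z$ evaluated on $C_{u,(0,-1)}*f+\delta_u^-f$. With the constraint above the ray, it is $Z$ evaluated on $QC_{u,(0,1)}*f+\delta_u^+f$. The factor $Q$ appears because the curve at an upper boundary vertex meets $D_+$ once. The two answers agree, and by (\ref{rhoC}) the arguments differ by $\rho(P_u)f$. \stop

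\noindent\emph{Proof of Theorem \ref{many}: } By Lemma \ref{relation}, we may replace each $f_i=P_{\Gamma_i}$ by the Laurent polynomial $\tilde f_i$ of Lemma \ref{limit}. Lemma \ref{absorb} absorbs a blown-up point into any chosen chain. It follows that a factor $\sigma_j$, and so also $\sigma_d^{-1}$, can be moved from one argument to another. These elements generate $\Lambda_d$, so the invariant equals
\[Z(\tilde f_1\cdots\tilde f_k\,\sigma_{j_1}\cdots\sigma_{j_r},1,\dots,1),\]
where $1=P_{(1,0)}^{*d}/d!$. By Lemma \ref{limit}, it remains to prove that $Z(f,1,\dots,1)=\mu_Q(f)$.

By Lemmas \ref{basis} and \ref{relation}, we may take $f=P_\Gamma$ with every $b$ in $\{-1,0\}$. Let the first chain have rays $(1,0)$ and $(1,-1)$ only, and let the others be smooth fibers. Then $D_+$ is nef, so $e\geq0$. For a connected curve of degree $d'$ with contact data $\Gamma'$ at the first chain, (\ref{genus}) reads
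\[g=1-d'-2e-\sum_{\Gamma'}(b+1)\ .\]
So $d'=1$, $e=g=0$ and $\Gamma'=\{(1,-1)\}$. The curve is then the $(-1)$--curve $D_-$, which counts once. Hence $Z(P_\Gamma,1,\dots,1)$ is $1$ when $P_\Gamma=P_{(1,-1)}^{*d}$, and is $0$ otherwise. These are the values that define $\mu_Q$. \stop

\end{document}
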